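\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Infinite gauge groups in gapped quantum spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
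We show that a spectral gap does not force the gauge group of a quantum spin model to be finite, or even totally disconnected. For every $d\geq 4$ we construct a finite range Hamiltonian on $\Z^d$, with boundedly many qubits per site, that has a pure ground state with gap at least $1/4$ and the split property. We classify its cone localisable charges completely: they are massive bosons, and their fusion group is $\Z$. The model is thus a deconfined $U(1)$ gauge theory without a photon. On $\Z^3$ we construct a gapped commuting model with approximate Haag duality and the split property whose gauge group is $\Z_2^{\mathbb N}$ and whose Kosaki--Longo cone index is infinite. Neither model is translation invariant.
\end{abstract}

\section{Introduction}

The charges of a topologically ordered spin model can be defined from its ground state alone. They are the irreducible representations that cannot be told apart from the ground state representation outside a cone, whichever cone is chosen \cite{BF82,Naa11}. Naaijkens \cite{Naa13} proved that in two dimensions their number is bounded by the Kosaki--Longo index of an inclusion of algebras associated to two cones, and used this to show that the toric code has exactly four. Sector theory has since been developed for large classes of gapped states \cite{Oga22,BK26,KO26}. The bound is informative only when the index is finite. This raises a basic question: does a spectral gap force the number of charges to be finite?

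In three or more dimensions the question is one about a group. Charges with finite statistics are then labelled by the irreducible representations of a compact \emph{gauge group} \cite{DR90}. It is commonly expected that in a gapped system this group is finite, and the classification of three-dimensional topological orders takes finiteness as an input \cite{LKW18,JF22}. The physical reason is that a deconfined continuous gauge group should come with a massless photon. In relativistic field theory a version of this is Swieca's theorem: given a mass gap, an abelian charge that obeys Gauss' law with respect to a local field strength vanishes \cite{Swi76,BF79}.

Here we show that the expectation is false for lattice systems. Our main result, Theorem~\ref{thm:main}, is a gapped finite range model on $\Z^d$, for any $d\geq4$, whose gauge group is exactly $U(1)$. We also show in Theorem~\ref{thm:three} that finiteness already fails for $d=3$, in a model where the cone index is infinite.

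The idea is to take a $U(1)$ connection that is \emph{exactly} flat and to store its binary digits in qubits, one column of qubits for each edge. Flatness can be checked by looking at a few digits at a time, because the doubling map of the circle is expansive. Gauge invariance can also be imposed a few digits at a time. Long carries obstruct the local gauge moves, but they do so in the same way as the constraints of the East model, which has a spectral gap. To make the charges mobile in every direction, we put the connection on a sparse two-dimensional complex that enters every cone. For $d\geq4$ there is enough room for the columns.

The closest earlier work concerns infinite-component Chern--Simons theories \cite{QJM89,Ma22}. There a stack of coupled layers is gapped and has excitations of infinite order, and our columns of digits play the role of such a stack. Those excitations move within planes, so they do not satisfy the selection criterion. Fracton codes have infinitely many charges as well, again with restricted mobility; see \cite{Haah13,SWYBH26} for their algebraic theory, in which all charges have finite order. Our Hamiltonian is of Rokhsar--Kivelson type \cite{RK88}. Lemma~\ref{lem:east} is a special case of a constrained Poincar\'e inequality of Martinelli and Toninelli \cite{MT19}. Building a local model out of two-dimensional sheets is familiar from defect networks and layer codes \cite{ABPSW20,WB24}.

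The results have three limitations. Our models are not translation invariant. We do not obtain a continuous gauge group for $d=3$. Finally, we do not prove Haag duality for the $U(1)$ model; we classify its charges without it, and verify directly that the charge transporters are localised.

The paper is organised as follows. Section~\ref{sec:charges} fixes the framework and states the main theorem. The model is defined in Section~\ref{sec:model}, and the gap and the split property are proved in Section~\ref{sec:gap}. In Section~\ref{sec:class} we classify the charges. The last section treats three dimensions.

\section{Charges in gapped spin models}\label{sec:charges}

We consider systems on $\Z^d$ in which each site carries a uniformly bounded number of qubits. For $S\subset\R^d$, let $\alg A(S)$ be the $C^*$-algebra generated by the qubits at the sites in $S$, and let $\alg A=\alg A(\R^d)$. Distances are measured in the supremum norm. Constants $C$ depend only on $d$.

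An \emph{interaction} is a family of projections $h_\alpha\in\alg A$ whose supports have uniformly bounded diameter, with a uniformly bounded number of them acting on any site. The \emph{energy} of a state $\varphi$ is $\sum_\alpha\varphi(h_\alpha)$. A state $\omega$ of zero energy is a ground state. In its GNS representation $(\pi_0,\mc H,\Omega)$ the dynamics is generated by $H=\sum_\alpha\pi_0(h_\alpha)$, and the vectors obtained from $\Omega$ by local observables form a core. We say that $\omega$ has \emph{gap} $\gamma$ if
\[
H\geq\gamma\,(I-|\Omega\rangle\langle\Omega|).
\]
We write $\mc R(S)=\pi_0(\alg A(S))''$, and often omit $\pi_0$.

A \emph{cone} is an open circular cone in $\R^d$ with any apex, any axis and half-angle in $(0,\pi/2)$. We write $\Lambda\ll\Lambda'$ if $\Lambda\subset\Lambda'$, the axes are parallel, and $\Lambda'$ has the larger angle.

\begin{definition}
A \emph{charge} is an equivalence class of irreducible representations $\pi$ of $\alg A$ such that
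\begin{equation}\label{eq:select}
\pi\upharpoonright\alg A(\Lambda^c)\cong\pi_0\upharpoonright\alg A(\Lambda^c)\qquad\text{for every cone }\Lambda .
\end{equation}
A pure state $\omega$ has the \emph{split property} if, whenever $\Lambda\ll\Lambda'$, multiplication induces an isomorphism $\mc R(\Lambda)\otimes\mc R(\Lambda'^c)\simeq\mc R(\Lambda)\vee\mc R(\Lambda'^c)$.
\end{definition}

Restrictions of a pure state to regions are factor states. Two factor states are quasi-equivalent if their restrictions to the complement of a large ball are arbitrarily close in norm \cite[Cor.~2.6.11]{BR}. Hence the split property holds as soon as
\begin{equation}\label{eq:splitcrit}
\|\omega_{S_1\cup S_2}-\omega_{S_1}\otimes\omega_{S_2}\|\to0\qquad(R\to\infty),
\end{equation}
where $S_1$ and $S_2$ are the parts of $\Lambda$ and $\Lambda'^c$ outside the ball of radius $R$, and $\omega_S$ is the restriction of $\omega$ to $\alg A(S)$.

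\begin{theorem}\label{thm:main}
Let $d\geq4$. There is an interaction on $\Z^d$ with a pure state $\omega$ of zero energy such that the following hold.
\begin{enumerate}[(i)]
\item The state $\omega$ has gap $1/4$.
\item The state $\omega$ has the split property.
\item There are pairwise inequivalent representations $\pi_q$, $q\in\Z$, whose classes are precisely the charges.
\item For every cone $\Lambda$ there are automorphisms $\rho^q_\Lambda$, acting trivially on $\alg A(\Lambda^c)$, with $\pi_0\circ\rho_\Lambda^q\cong\pi_q$ and $\rho^q_\Lambda\rho^{q'}_\Lambda=\rho^{q+q'}_\Lambda$. If $\Lambda$ and $\Lambda'$ lie in a cone $\widehat\Lambda$, a unitary in $\mc R(\widehat\Lambda)$ intertwines $\rho^q_\Lambda$ and $\rho^q_{\Lambda'}$. All charges are bosons.
\item For $q\neq0$, every vector state of $\pi_q$ has energy at least $1/4$, and one of them has energy at most $C(1+\log|q|)$.
\end{enumerate}
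\end{theorem}

By (iii) and (iv), the charges and their direct sums form the symmetric tensor category of representations of $U(1)$. This is what we mean by saying that the gauge group is $U(1)$. The number of qubits per site can be made constant by adding idle qubits in a magnetic field, which changes none of the conclusions.

\section{The model}\label{sec:model}

We first construct the complex that carries the connection. Until Section~\ref{sec:three} we assume $d\geq4$.

\begin{lemma}\label{lem:grid}
There are sets $P_1,\dots,P_d\subset\Z$ such that every $t\in\R$ lies between two elements of each $P_i$ at distance at most $C(1+|t|^{4/5})$, and such that $(p,p')\mapsto p-p'$ is injective on $P_i\times P_j$ for $i\neq j$.
\end{lemma}

\begin{proof}
For $m=m_0,m_0+1,\dots$, add to each $P_i$ one integer from $[m^5,(m+1)^5)$ and one from the negative of this interval, one at a time. Before each choice at most $2dm$ numbers have been chosen. Injectivity is preserved if the new number avoids all $p'+p''-p'''$ formed from the earlier ones. This excludes at most $(2dm)^3$ values out of at least $5m^4$, so a choice is possible if $m_0$ is large.
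\end{proof}

The hyperplanes $x_i=p$, $p\in P_i$, cut $\R^d$ into rectangular cells. Let $Y$ be the two-skeleton of this cell complex. Thus $y\in Y$ if $y_i\in P_i$ for at least $d-2$ indices $i$. We subdivide $Y$ into unit squares, called \emph{plaquettes}. From now on, \emph{vertices} and \emph{edges} are those of the subdivision. Edges point in the positive coordinate directions, and $y_e$ is the initial vertex of $e$.

A \emph{box} is a rectangular union of cells, and $K_1\subset K_2\subset\dots$ is a sequence of boxes exhausting $\R^d$. The complex $Y$, and its part outside the interior of any box, are connected and simply connected. Indeed, they are the two-skeletons of $\R^d$ and of the complement of an open box.

Let $\T=\R/\Z$, let $\D\subset\T$ be the subgroup of dyadic rationals, and write $\|t\|$ for the distance from $t$ to $\Z$. A \emph{connection} $A$ assigns $A_e\in\T$ to each edge. Its sum along an oriented path $\gamma$ is $A(\gamma)$, and its \emph{flux} through a plaquette is $B_p(A)=A(\partial p)$. For a function $\eta$ on the vertices, $\nabla\eta$ is the connection given by the differences along edges. Let $\mc Z$ be the compact group of connections with zero flux, and $\mc D$ the countable group of finitely supported $\D$-valued connections.

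\begin{lemma}\label{lem:top}
Every element of $\mc Z$ is of the form $\nabla\eta$. If it lies in $\mc D$, then $\eta$ can be chosen $\D$-valued and finitely supported. If the flux of a connection is $\D$-valued and finitely supported, it is the flux of an element of $\mc D$.
\end{lemma}

\begin{proof}
With coefficients in any abelian group, a connection of zero flux is some $\nabla\eta$, since $Y$ is simply connected. If the connection is finitely supported, $\eta$ is constant outside a box, and we may subtract this constant. This proves the first two claims.

For the last one, the connection equals some $\nabla\eta$ outside a box. Subtracting $\nabla\eta$ leaves a finitely supported $a$ with the same flux. Modulo $\D$ this flux vanishes, so $a\equiv\nabla\eta'$ modulo $\D$ for a finitely supported $\eta'$. Then $a-\nabla\eta'\in\mc D$.
\end{proof}

Put $\one=(1,\dots,1)$. For each edge $e$ and each $k\geq1$, we place a qubit $(e,k)$ at the site $y_e+k\one$. The qubits with a given $e$ form the \emph{column} of $e$.

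This puts at most $d\binom d2$ qubits on a site $x$. Indeed, if $x=y+k\one$ with $y\in Y$, then $y_i\in P_i$ and $y_j\in P_j$ for some $i\neq j$, because $d\geq4$. By Lemma~\ref{lem:grid}, the difference $x_i-x_j=y_i-y_j$ determines $y_i$, and hence $k$.

We regard the value $x_{e,k}\in\{0,1\}$ of a qubit in the standard basis as a binary digit:
\[
A_e=\sum_{k\geq1}x_{e,k}2^{-k}\pmod 1 .
\]
Then $e^{2\pi iA_e}\in\alg A$ is a norm convergent product of diagonal one-qubit rotations. Adding a dyadic number affects only finitely many digits. So each $a\in\mc D$ gives a local unitary $U(a)$, acting on wave functions by $(U(a)f)(A)=f(A+a)$. The local observables are spanned by the products $f\,U(a)$, with $f$ a function of finitely many digits.

To define the ground state, let $\mu$ be the Haar probability measure on $\mc Z$. Extend it by translation to the countable union of cosets $\mc X=\mc Z+\mc D$. Each $A_e$ is uniformly distributed on each coset, so its digits are defined almost everywhere. Changing finitely many digits is a piecewise translation by elements of $\mc D$, and therefore preserves the measure. We obtain a representation $\pi_0$ of $\alg A$ on $\mc H=L^2(\mc X)$. The indicator function $\Omega$ of $\mc Z$ is cyclic, and $\omega$ is its vector state.

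For a vertex $v$ and $\lambda\in\T$, let $G_v(\lambda)$ be the translation by $\lambda\nabla 1_v$. It adds $s_e\lambda$ to each edge $e$ at $v$, where $s_e=\pm1$. These gauge transformations form strongly continuous representations of $\T$ on $\mc H$, and they are local observables for $\lambda\in\D$. Define commuting projections
\[
\Pi_v=\int_\T G_v(\lambda)\,d\lambda,\qquad \Pi_p=1_{\{B_p=0\}} .
\]
They lie in the von Neumann algebras of the columns of the edges at $v$, respectively around $p$. We call these the columns of $v$ and of $p$.

\begin{lemma}\label{lem:unique}
The state $\omega$ is the only state $\varphi$ with $\varphi(e^{2\pi iB_p})=1$ and $\varphi(G_v(\lambda))=1$ for all $p$, $v$ and $\lambda\in\D$. In particular $\omega$ is pure, and the product of all $\Pi_v$ and $\Pi_p$ is $|\Omega\rangle\langle\Omega|$.
\end{lemma}

\begin{proof}
If $a\in\mc D$ has non-zero flux, then $U(a)$ changes the eigenvalue of some $e^{2\pi iB_p}$, so $\varphi(fU(a))=0$. Otherwise $U(a)$ is a product of gauge transformations by Lemma~\ref{lem:top}, and $\varphi(fU(a))=\varphi(f)$.

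The distribution of $A$ in the state $\varphi$ is carried by $\mc Z$ and is invariant under the dense subgroup $\mc Z\cap\mc D$. It is therefore $\mu$. Since $A$ then determines the digits almost surely, $\varphi(f)=\omega(f)$.

The conditions define a face of the state space, so $\omega$ is pure. A unit vector fixed by all the projections induces the state $\omega$, and is therefore a multiple of $\Omega$.
\end{proof}

The projections $\Pi_v$ and $\Pi_p$ involve entire columns. We now replace them by terms of finite range.

\emph{Flux terms.} For a plaquette $p$ and $k\geq0$, let $B_{p,k}$ be the sum around $\partial p$ of the numbers $\sum_{i=1}^6x_{e,k+i}2^{-i}$. Let $g_{p,k}$ be the diagonal projection onto $\|B_{p,k}\|>1/16$. Since $\|B_{p,k}-2^kB_p\|\leq1/16$, we have
\begin{equation}\label{eq:flat}
B_p=0\quad\Longleftrightarrow\quad g_{p,k}=0\ \text{ for all }k\geq0 .
\end{equation}
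Indeed, the right-hand side gives $\|2^kB_p\|\leq1/8$ for all $k$, and $\|2t\|=2\|t\|$ when $\|t\|\leq1/4$.

\emph{Gauge terms.} Fix $\ell$ with $2^\ell\geq54d$. For $j\geq1$, \emph{block} $j$ of a column consists of the digits $(j-1)\ell+1,\dots,j\ell$. Block $0$ is empty. Given $v$ and $j$, consider the configurations of blocks $j-1$ and $j$ in the columns of $v$. Write $a_e$ for the contribution of these two blocks to $A_e$. Call two configurations equivalent if $s_e(a'_e-a_e)\in\T$ is the same for all edges $e$ at $v$. In other words, they differ by a gauge transformation at $v$ that changes no other digit. Let $I-h_{v,j}$ be the projection that averages a wave function over each equivalence class.

The $g_{p,k}$ and $h_{v,j}$ form an interaction in the sense of Section~\ref{sec:charges}. They all annihilate $\Omega$, by \eqref{eq:flat} and by gauge invariance.

\section{Spectral gap and split property}\label{sec:gap}

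A gauge transformation in block $j$ is available as a local move only if block $j-1$ absorbs the carry. The following inequality shows that such a constraint costs only a constant factor. We include its short proof.

\begin{lemma}\label{lem:east}
Let $\lambda_1,\lambda_2,\dots$ be independent random variables, and let $\E_j$ be the average over $\lambda_j$. Let $c_1=1$, and for $j\geq2$ let $c_j\in\{0,1\}$ be a function of $\lambda_{j-1}$ with $\E c_j\geq8/9$. Then every square integrable $f$ satisfies
\[
\Var f\leq4\sum_j\|c_j(f-\E_jf)\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $f_j=\E_1\cdots\E_{j-1}f$ and $u_j=f_j-f_{j+1}$. By reverse martingale convergence and the zero-one law, $\Var f=\sum_j\|u_j\|_2^2$. Put $F_j=c_j(f-\E_jf)$, so that $F_1=u_1$. For $j\geq2$ we have $f_{j-1}=f_j+u_{j-1}$ and $\E_{j-1}u_{j-1}=0$. Hence
\[
\E_1\cdots\E_{j-1}F_j=(\E c_j)\,u_j-(1-\E_j)\,\E_{j-1}\big[(1-c_j)u_{j-1}\big].
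\]
By Cauchy--Schwarz the last term has norm at most $\frac13\|u_{j-1}\|_2$. Thus
\[
\tfrac89\|u_j\|_2\leq\|F_j\|_2+\tfrac13\|u_{j-1}\|_2 .
\]
Taking the $\ell^2$ norm over $j$ gives $\Var f\leq(9/5)^2\sum_j\|F_j\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:vertex}
For every vertex $v$ we have $\sum_jh_{v,j}\geq\frac14(I-\Pi_v)$ on $\mc H$.
\end{lemma}

\begin{proof}
Let $f\in\mc H$. Fix $A$, and restrict $f$ to the orbit $A+\lambda\nabla1_v$, with $\lambda$ uniform in $\T$. Write $\lambda=\sum_j\lambda_j2^{-j\ell}$, where the $\lambda_j$ are independent and uniform in $\{0,\dots,2^\ell-1\}$. Put $c_1=c_2=1$. For $j\geq3$, let $c_j$ be the indicator of the event that
\begin{equation}\label{eq:good}
\big\|2^{(j-2)\ell}A_e+s_e2^{-\ell}\lambda_{j-1}\big\|>2^{-\ell}\quad\text{for all edges $e$ at }v .
\end{equation}
Each of the at most $2d$ edges excludes at most three values of $\lambda_{j-1}$. So $\E c_j\geq1-6d\,2^{-\ell}\geq8/9$.

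Changing $\lambda_j$ never affects the blocks beyond $j$. If $c_j=1$, it does not affect blocks $1,\dots,j-2$ either. These blocks are determined by the integer part of $2^{(j-2)\ell}(A_e+s_e\lambda)$. The variables $\lambda_j,\lambda_{j+1},\dots$ contribute at most $2^{-\ell}$ to this number, so by \eqref{eq:good} they cannot change its integer part.

When $c_j=1$, all values of $\lambda_j$ therefore give equivalent configurations, and $(I-h_{v,j})f$ does not depend on $\lambda_j$. This means that
\[
c_j(1-\E_j)f=c_j(1-\E_j)h_{v,j}f .
\]
By Lemma~\ref{lem:east}, the variance of $f$ on the orbit is at most $4\sum_j\|h_{v,j}f\|^2_{L^2(d\lambda)}$. Integrating over $A$ with the gauge invariant measure of $\mc X$ gives $\|(I-\Pi_v)f\|^2\leq4\sum_j\|h_{v,j}f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Equation~\eqref{eq:flat} gives $\sum_kg_{p,k}\geq I-\Pi_p$. Together with Lemma~\ref{lem:vertex}, this yields
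\[
H\geq\tfrac14\Big(\sum_v(I-\Pi_v)+\sum_p(I-\Pi_p)\Big).
\]
The projections commute, and their product is $|\Omega\rangle\langle\Omega|$ by Lemma~\ref{lem:unique}.
\end{proof}

The split property follows from a clustering estimate that is uniform in the observables.

\begin{lemma}\label{lem:cluster}
For disjoint sets of sites $S_1$ and $S_2$,
\[
\|\omega_{S_1\cup S_2}-\omega_{S_1}\otimes\omega_{S_2}\|\leq C\sum_{x\in S_1,\ y\in S_2}2^{-|x-y|/3}.
\]
\end{lemma}

\begin{proof}
We may assume that the sets are finite. Let $r$ be the range of the flux terms, and let $S_i^+$ be the $r$-neighbourhood of $S_i$. By increasing $C$, we may also assume that $S_1^+$ and $S_2^+$ are far apart.

Fix the digits outside $S_1\cup S_2$. Then $\Omega$ is the indicator of those configurations on $S_1\cup S_2$ that complete them to a connection of zero flux. By \eqref{eq:flat} this set is a product. The corresponding normalised vector state is thus $\varphi^1\otimes\varphi^2$, where $\varphi^i$ depends only on the digits in $S_i^+$. It follows that
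\[
\omega_{S_1\cup S_2}=\int\varphi^1\otimes\varphi^2\,d\mu .
\]
It suffices to bound the total variation distance between the joint law of the digits in $S_1^+$ and $S_2^+$ and the product of its marginals.

Under $\mu$ we have $A=\nabla\eta$, where all binary digits of all $\eta_v$ are independent and uniform. Think of digit $k$ of $\eta_v$ as located at $v+k\one$. Digit $k$ of a difference $\eta_w-\eta_v$ is determined by the digits $k,\dots,k+m$ of $\eta_v$ and $\eta_w$, unless their digits $k+1,\dots,k+m$ agree. This exception has probability $2^{-m}$.

For a qubit at $x\in S_1^+$, take $m=\lfloor\dist(x,S_2^+)/3\rfloor-1$, and do the same with the two sets exchanged. The resulting approximations to the digits in $S_1^+$ and in $S_2^+$ use disjoint sets of digits of $\eta$, so they are independent. A union bound on the exceptions proves the claim.
\end{proof}

For the sets in \eqref{eq:splitcrit} and large $R$ we have $|x-y|\geq\varepsilon(|x|+|y|)$ for some $\varepsilon>0$. So the bound tends to zero as $R\to\infty$. This proves Theorem~\ref{thm:main}(ii).

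\section{Classification of the charges}\label{sec:class}

Fix a vertex $v_0$. For an edge path $\gamma$ from $v_0$ to infinity that uses no edge twice, let $\gamma_n$ be its initial part up to distance $n$. Define
\[
\alpha_\gamma^q=\lim_{n\to\infty}\Ad e^{2\pi iqA(\gamma_n)},\qquad q\in\Z .
\]
This automorphism rotates the qubit $(e,k)$, for $e\in\gamma$, by the angle $\pm2\pi q2^{-k}$. It fixes all diagonal observables. For $\lambda\in\D$ it satisfies
\begin{equation}\label{eq:charge}
\alpha^q_\gamma(G_{v_0}(\lambda))=e^{2\pi iq\lambda}G_{v_0}(\lambda),\qquad\alpha^q_\gamma(G_v(\lambda))=G_v(\lambda)\quad(v\neq v_0).
\end{equation}

\begin{lemma}\label{lem:path}
The class of $\pi_q=\pi_0\circ\alpha_\gamma^q$ does not depend on $\gamma$, and different $q$ give inequivalent representations.
\end{lemma}

\begin{proof}
Given $\gamma$ and $\gamma'$, join the ends of $\gamma_n$ and $\gamma_n'$ by paths $\beta_n$ that eventually avoid every box. Put
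\[
W_n=\exp 2\pi iq\big(A(\gamma_n)+A(\beta_n)-A(\gamma_n')\big).
\]
Each $A\in\mc X$ has zero flux outside some box, and the part of $Y$ outside that box is simply connected. So $W_n(A)$ is eventually constant, and $W_n$ converges strongly to a unitary $W$. A local observable $O$ meets only finitely many columns. Hence $W_n\alpha^q_{\gamma'}(O)W_n^*=\alpha^q_\gamma(O)$ for large $n$, and $W$ is an intertwiner.

For $\lambda\in\D$, consider the local unitary
\[
M_m(\lambda)=\prod_{v\in K_m}G_v(\lambda)=U(\lambda\nabla1_{K_m}).
\]
It fixes $\Omega$, and it commutes with any given local observable once $m$ is large. So it converges strongly to $I$ in $\pi_0$. By \eqref{eq:charge},
\begin{equation}\label{eq:total}
\pi_q(M_m(\lambda))\to e^{2\pi iq\lambda}I ,
\end{equation}
and these limits determine $q$.
\end{proof}

Any ray or segment in $\R^d$ can be followed by an edge path: round each coordinate down to $P_i$. The path is monotone in each coordinate, and at distance $n$ from the origin it deviates by $O(n^{4/5})$. This lets us localise the charges.

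\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
Given $\Lambda$, choose $\gamma$ so that it eventually follows the axis of $\Lambda$. For some $\varepsilon>0$ and all large $n$, an edge of $\gamma$ at distance $n$ has its first $\varepsilon n$ qubits in $\Lambda$. The rotation angles of $\alpha^q_\gamma$ outside $\Lambda$ are therefore absolutely summable, and these rotations form an inner automorphism. Let $\rho^q_\Lambda$ consist of the remaining rotations. It is localised in $\Lambda$, it is additive in $q$, and $\pi_0\circ\rho^q_\Lambda\cong\pi_q$. In particular $\pi_q$ satisfies \eqref{eq:select}.

Suppose that $\Lambda,\Lambda'\subset\widehat\Lambda$. In the proof of Lemma~\ref{lem:path}, let $\beta_n$ follow the segment between the ends of $\gamma_n$ and $\gamma'_n$. By convexity of $\widehat\Lambda$, its distance to $\widehat\Lambda^c$ and to the origin is at least $\varepsilon n$ for some $\varepsilon>0$. Now remove from $W_n$ the rotations that come from $\gamma$ outside $\Lambda$, from $\gamma'$ outside $\Lambda'$, and from $\beta_n$ outside $\widehat\Lambda$. The first two products converge in norm. The third has total angle $O(|q|\,n2^{-\varepsilon n})$. What remains is a sequence of diagonal unitaries in $\alg A(\widehat\Lambda)$, converging strongly to a unitary $V\in\mc R(\widehat\Lambda)$ that intertwines $\rho^q_{\Lambda'}$ and $\rho^q_\Lambda$.

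Each $\rho^{q'}_\Lambda$ extends normally to $\mc R(\widehat\Lambda)$, because it can be transported to a cone disjoint from $\widehat\Lambda$. For disjoint $\Lambda$ and $\Lambda'$, the statistics operator is $V^*\rho^{q'}_\Lambda(V)$. Since $\rho^{q'}_\Lambda$ fixes all diagonal observables, it fixes $V$. So the statistics operator is $I$.
\end{proof}

It remains to show that there are no other charges. The key point is that the selection criterion makes sense of the non-local operators $\Pi_v$ and $\Pi_p$ in any charged representation.

\begin{proposition}\label{prop:all}
Every irreducible representation $\pi$ satisfying \eqref{eq:select} is equivalent to some $\pi_q$.
\end{proposition}

\begin{proof}
Let $w=(1,-1,0,\dots,0)$, which is orthogonal to $\one$. Choose cones $\Lambda_\pm$ with axes $\pm w$, contained in the half-spaces $\{\pm x\cdot w>3\}$. The value of $x\cdot w$ is constant along a column. So each column meets $\Lambda_+$ in a finite set, and the columns of any one vertex or plaquette avoid at least one of the two cones.

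\emph{Step 1.} Let $S$ be a finite union of columns. The algebra of its qubits is the tensor product of a matrix algebra and a subalgebra of $\alg A(\Lambda_+^c)$. By \eqref{eq:select}, $\pi$ and $\pi_0$ are quasi-equivalent on it. Hence $G_v(\lambda)$ for $\lambda\in\T$, the spectral projections of $B_p$, and $\Pi_v$ and $\Pi_p$ are all defined in $\pi$, and they commute. Each $G_v$ is a strongly continuous representation of $\T$. Each $B_p$ has pure point spectrum with eigenvalues in $\D$, as it does in $\pi_0$.

\emph{Step 2.} Let $Q_m^\pm$ be the product of the $\Pi_c$ over all vertices and plaquettes $c$ that are not contained in $K_m$ and whose columns avoid $\Lambda_\pm$. In $\pi_0$ we have $Q_m^\pm O\Omega=O\Omega$ for local $O$ and large $m$. So $Q^\pm_m\to I$ strongly. These projections belong to the von Neumann algebra of $\Lambda_\pm^c$, so by \eqref{eq:select} the same convergence holds in $\pi$. Thus $Q_m^+Q_m^-\neq0$ in $\pi$ for some $m$.

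A vector in its range is fixed by all but finitely many of the $\Pi_c$. Diagonalising the finitely many remaining $G_v$ and $B_p$, we obtain a unit vector $\xi$ with
\[
G_v(\lambda)\xi=e^{2\pi iq_v\lambda}\xi,\qquad e^{2\pi iB_p}\xi=e^{2\pi ib_p}\xi .
\]
Here $q_v\in\Z$ and $b_p\in\D$, and only finitely many of them are non-zero.

\emph{Step 3.} The state of $\xi$ induces a probability distribution on connections whose flux is almost surely $b$. In particular $b$ is the flux of some connection. By Lemma~\ref{lem:top} it is the flux of some $a\in\mc D$, and applying $U(a)$ to $\xi$ removes it without changing the $q_v$.

Applying $e^{2\pi iA_e}$ moves one unit of charge along $e$. After finitely many such moves, all the charge $q=\sum_vq_v$ sits at $v_0$. Let $\varphi$ be the resulting vector state of $\pi$. By \eqref{eq:charge} and Lemma~\ref{lem:unique}, $\varphi\circ\alpha_\gamma^{-q}=\omega$. So the irreducible representations $\pi$ and $\pi_q$ share a vector state, and they are equivalent.
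\end{proof}

Together with Lemma~\ref{lem:path} and part (iv), this proves Theorem~\ref{thm:main}(iii).

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
The automorphism $\alpha_\gamma^q$ is inner on the columns of any vertex. So Lemma~\ref{lem:vertex} holds in $\pi_q$, with $\Pi_v$ replaced by the projection onto the vectors fixed by all $\pi_q(G_v(\lambda))$, $\lambda\in\D$. These projections commute. For $q\neq0$ their product is zero by \eqref{eq:total}. Hence every vector state has energy at least $1/4$.

The automorphism $\alpha^q_\gamma$ fixes all terms of the interaction except the $h_{v_0,j}$. Within an equivalence class for $h_{v_0,j}$, the function $A(\gamma_n)$ varies by at most $2^{-(j-2)\ell}$. The energy of $\omega\circ\alpha_\gamma^q$ is therefore at most
\[
\sum_{j\geq1}\min\big\{1,\,Cq^24^{-j\ell}\big\}\leq C(1+\log|q|).\qedhere
\]
\end{proof}

\begin{remark}
The model has no local field strength of the kind assumed in Swieca's theorem. The generator of $G_v$ is not a quasi-local observable: a charge $2^k$ is first detected near digit $k$, at distance $k$ from its vertex. Likewise a small flux does not have small energy. A dyadic flux of size $2^{-k}$ violates a flux term near digit $k$, at unit cost.
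\end{remark}

\section{Infinite cone index in three dimensions}\label{sec:three}

For $d=3$ a line meets our complex infinitely often, so the columns no longer fit. There is still room for infinitely many sheets with finite gauge groups, and for these we can also prove a form of Haag duality.

As in \cite{Naa13}, let $\Gamma=\Lambda_1\cup\Lambda_2$ be the union of two cones, which we take to be at distance more than $4$ and without a common limiting direction. Put $\widehat{\mc R}(\Gamma)=\mc R(\Gamma^c)'$. The inclusion $\mc R(\Gamma)\subset\widehat{\mc R}(\Gamma)$ is irreducible, so it has at most one normal conditional expectation $\mc E$. Its index is the smallest $\kappa$ with $\kappa\,\mc E(X)\geq X$ for all positive $X$, and is infinite if there is no such $\mc E$ or $\kappa$.

\begin{theorem}\label{thm:three}
There is a commuting Pauli interaction on $\Z^3$, with at most nine qubits per site, whose unique state of zero energy has gap $1$ and the following properties.
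\begin{enumerate}[(i)]
\item The charges are bosons with fusion group $\bigoplus_{k\geq0}\Z_2$, so the gauge group is $\prod_{k\geq0}\Z_2$.
\item The split property holds, and $\mc R(\Lambda^c)'\subset\mc R(\Lambda')$ whenever $\Lambda\ll\Lambda'$.
\item $[\widehat{\mc R}(\Gamma):\mc R(\Gamma)]=\infty$ for every $\Gamma$ as above.
\end{enumerate}
\end{theorem}

For $k\geq0$, let $Y_k$ be the set of points with at least one coordinate in $2^k(2\Z+1)$, subdivided into unit squares. A non-zero integer is in exactly one of these sets, so each site lies in at most three of the $Y_k$. On each $Y_k$ we put an independent copy of Kitaev's toric code \cite{Kit03}. It has a qubit for each edge $e$, placed at $y_e$. Its \emph{generators} are the products of $\sigma^x$ over stars and of $\sigma^z$ around plaquettes. The interaction consists of the projections $(I-s)/2$, with $s$ a generator.

Each $Y_k$ is the two-skeleton of a cubic grid, so Lemma~\ref{lem:top} holds for it with $\Z_2$ coefficients. Moreover, every finite cycle is a sum of plaquettes. Hence a finite Pauli operator that commutes with all generators is a product of generators, up to a phase. The zero energy state is therefore unique, and it has gap $1$.

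The \emph{syndromes} of finite Pauli operators, that is, their commutation signs with the generators, form a discrete abelian group $\Sigma$, and $\mc H\simeq\ell^2(\Sigma)$. A formal infinite product of generators acts on $\mc H$ as a character of $\Sigma$, and every character arises in this way.

\begin{lemma}\label{lem:haag}
If $\Lambda\ll\Lambda'$, then $\mc R(\Lambda^c)'\subset\mc R(\Lambda')$.
\end{lemma}

\begin{proof}
The compact group $\widehat\Sigma$ acts on $\mc H$ by diagonal unitaries. Conjugation by it multiplies Pauli operators by signs, and so preserves $\mc R(\Lambda^c)'$. This algebra is therefore $\sigma$-weakly spanned by its eigenoperators. They have the form $pF$, with $p$ a finite Pauli operator and $F\in\ell^\infty(\Sigma)$.

Let $\Sigma_0$ be the group of syndromes of Pauli operators in $\Lambda^c$. Commutation with these operators says that $F$ transforms under translation by $\Sigma_0$ according to a character $\chi$, determined by $p$. Such an $F$ is a $\sigma$-weak limit of linear combinations of characters of $\Sigma$ extending $\chi$.

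It thus suffices to consider operators $ps$, where $s$ is a formal product of generators and the formal Pauli product $ps$ is supported in $\Lambda$. Truncating to the codes $k\leq n$ gives a strongly convergent sequence. So we may consider one $Y_k$, and one Pauli type, at a time. Let $D_n$ be the ball of radius $n$.

For $\sigma^x$, the operator $s$ is the product of the stars over a set $N$ of vertices. Outside a ball, the edges leaving $N$ lie in $\Lambda$. Choose $\Lambda\ll\Lambda''\ll\Lambda'$. Far from the origin, the vertices outside $\Lambda''$ are connected by paths that avoid $\Lambda$ and that ball. So either all or none of them lie in $N$. The product of all stars of $Y_k$ acts trivially on $\mc H$, so we may assume that none do. Let $s_n$ be the product of the stars in $N\cap D_n$. Then $ps_n\in\alg A(\Lambda')$ for large $n$, and $ps_n\to ps$ strongly.

For $\sigma^z$, the operator $s$ is supported on a cycle that lies in $\Lambda$ outside a ball. Cut this cycle off at $D_n$, and join the loose ends in pairs by paths in $\Lambda'\setminus D_{n/2}$. For large $n$ this is possible, and it gives a finite cycle with string operator $s_n$. Again $ps_n\in\alg A(\Lambda')$ and $ps_n\to ps$ strongly.
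\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(i) For a finite set $F\subset\mathbb N$, conjugate by a string of $\sigma^z$ to infinity in each $Y_k$ with $k\in F$. The arguments of Section~\ref{sec:class} apply with $\Z_2$ in place of $\T$, and there are now no tails. They show that these are pairwise inequivalent bosonic charges, which fuse by symmetric difference.

Conversely, let $\pi$ be irreducible and satisfy \eqref{eq:select}. Every generator avoids one of two distant cones. So Step~2 of Proposition~\ref{prop:all} gives a joint eigenvector of the generators that violates only finitely many of them. Only finitely many codes are involved. As in Step~3, we remove the flux and collect the charge in each of these codes, and find that $\pi$ is one of the representations above.

(ii) Consider two regions such that no generator meets both. If a Pauli operator on their union commutes with all generators, then so does each of its two factors. It follows that $\omega$ restricts to a product state, which gives \eqref{eq:splitcrit}. The second claim is Lemma~\ref{lem:haag}.

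(iii) In each $Y_k$, choose paths to infinity in $\Lambda_1$ and in $\Lambda_2$. Join their initial parts far away and take the limit of the $\sigma^z$ strings, as in Lemma~\ref{lem:path}. This gives commuting self-adjoint unitaries $V_k\in\widehat{\mc R}(\Gamma)$.

Let $T_k$ be the product of the stars of $Y_k$ within distance $2$ of $\Lambda_1$. It commutes with $\mc R(\Gamma)$ and normalises $\widehat{\mc R}(\Gamma)$. It anticommutes with $V_k$ and commutes with the other $V_{k'}$. If $\mc E$ exists, uniqueness makes it invariant under $\Ad T_k$. So it vanishes on every non-trivial product of the $V_k$. The non-zero projection $\prod_{k<n}(I+V_k)/2$ then has expectation $2^{-n}I$, and the index is at least $2^n$ for every $n$.
\end{proof}

In three or more dimensions, then, finiteness of the set of charges does not follow from a gap and has to come from an additional assumption. It would be interesting to know whether translation invariance is enough. We also do not know whether a gapped model can have a continuous gauge group for $d=3$, or a connected non-abelian gauge group in any dimension.

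\end{document}
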